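\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Lp}{\mathcal L_{s,p}}
\newcommand{\E}{\mathcal E}
\newcommand{\pv}{\operatorname{P.V.}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The fractional Trudinger equation without sign conditions]
{Weak--viscosity equivalence for the fractional Trudinger equation without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
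For all \(1<p<\infty\) and \(0<s<1\), we show that the weak and the
viscosity supersolutions of \(\partial_t(|u|^{p-2}u)+\mathcal L_{s,p}u=0\)
coincide among functions that are continuous in the domain and have
time-continuous tails. The same holds for subsolutions and for solutions.
No sign condition is imposed, inside or outside the domain. This removes
the positivity assumptions from a recent theorem of Xue and Zhang.
The main tool is a sliding minimum, which bounds the variation in time
without changing the coefficient of the time derivative. A Hardy
inequality then shows that the constant test is the only one needed at
a zero. The method allows any power under the time derivative. It also
proves that sign-changing viscosity solutions of the local Trudinger
equation are weak solutions when \(p\ge2\).
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

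Fix an open set \(\Omega\subset\R^N\), \(N\ge1\), and write \(I=(0,T)\),
\(Q=\Omega\times I\). For \(1<p<\infty\) and \(0<s<1\), let
\(J_p(a)=|a|^{p-2}a\), \(K(h)=|h|^{-N-sp}\), and
\[
 \Lp u(x,t)=2\pv\int_{\R^N}J_p\bigl(u(x,t)-u(x+h,t)\bigr)K(h)\dd h .
\]
Our subject is the fractional Trudinger equation
\begin{equation}
 \partial_tJ_p(u)+\Lp u=0\quad\hbox{in }Q.
 \label{eq:main}
\end{equation}

\subsection{Main results}

Let \(\varpi(x)=(1+|x|^{N+sp})^{-1}\), and let \(X\) be the space of
measurable \(g\) with \(\int|g|^{p-1}\varpi<\infty\). Convergence
\(g_j\to g\) in \(X\) means \(\int|g_j-g|^{p-1}\varpi\to0\).
Following Xue and Zhang \cite{XZ}, we work with measurable functions
\(u:\R^N\times I\to\R\) such that
\begin{equation}
 u\in C(Q)\cap C_\loc(I;X).
 \label{eq:class}
\end{equation}
We also keep their notions of weak and viscosity solution, which are
recalled in Section~\ref{sec:prelim}.

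\begin{theorem}
\label{thm:main}
Let \(1<p<\infty\) and \(0<s<1\). A function \(u\) in the class
\eqref{eq:class} is a viscosity supersolution of \eqref{eq:main} if and
only if it lies in \(L^p_\loc(I;W^{s,p}_\loc(\Omega))\) and is a weak
supersolution. The same is true of subsolutions and of solutions.
\end{theorem}

The equivalence for solutions was proved in \cite[Theorems~1.1 and~1.2]{XZ}
when \(u>0\) in \(Q\), or when \(u\ge0\) on all of \(\R^N\times I\).
For sign-changing solutions with \(p\ne2\), that paper obtains it only
on \(\{u\ne0\}\). It also leaves open the case of an interior zero of a
function that is nonnegative in \(Q\) and has negative exterior values
\cite[Section~7.1]{XZ}. Theorem~\ref{thm:main} settles both cases. It
also shows that weak supersolutions are viscosity supersolutions, whereas
the weak-to-viscosity argument of \cite{XZ} needs an equality.

Most of the proof does not use homogeneity, and applies to
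\begin{equation}
 \partial_tJ_q(u)+\Lp u=0\quad\hbox{in }Q,\qquad 1<q<\infty.
 \label{eq:general}
\end{equation}
Moreover, very few tests are needed at zeros. A \emph{reduced
supersolution} (Definition~\ref{def:viscosity}) is tested in the usual
way where \(u\ne0\), but only by the constant function \(0\) where \(u=0\).

\begin{theorem}
\label{thm:general}
Let \(1<p,q<\infty\) and \(0<s<1\). A function in the class
\eqref{eq:class} is a weak supersolution of \eqref{eq:general} if and only
if it is a reduced supersolution. For \(q\ge2\), this happens if and only
if it is a viscosity supersolution.
\end{theorem}

The first step of the method also works for the local equation.

\begin{theorem}
\label{thm:local}
Let \(p\ge2\), and let \(u\in C(Q)\) be a viscosity supersolution of
\[
 \partial_tJ_p(u)-\operatorname{div}(|Du|^{p-2}Du)=0,
\]
of any sign. Then \(u\in L^p_\loc(I;W^{1,p}_\loc(\Omega))\), and \(u\) is
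a weak supersolution. The same is true of subsolutions and of solutions.
\end{theorem}

We do not develop a theory for discontinuous functions. For \(p>2\),
Theorem~\ref{thm:main} is false if continuity is weakened to lower
semicontinuity; see Section~\ref{sec:scope}.

\subsection{Related results}

Lindqvist, Parviainen, and Siltakoski proved that the two notions agree
for the local Trudinger equation, first for positive solutions
\cite{LPS} and then, when \(p\ge2\), for nonnegative ones
\cite[Theorem~1]{LPSn}. For \(p\ge2\) they also showed that weak solutions
of any sign are viscosity solutions \cite[Theorem~2]{LPSn}.
Theorem~\ref{thm:local} is the converse of that statement, so the
equivalence holds for signed solutions in this range. Comparison
principles for signed weak solutions are due to Anttila, Lindqvist, and
Parviainen \cite{ALP} and to Anttila and Parviainen \cite{AP}. They build
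on the work of Otto \cite{Otto}.

The stationary fractional \(p\)-Laplace equation was treated by
Korvenp\"a\"a, Kuusi, and Lindgren \cite{KKL}, who introduced the flat
tests used at critical points. Jesus, Sobral, and Urbano \cite{JSU}
studied \eqref{eq:general} with \(q=2\) in the degenerate range of \(p\).
Their viscosity-to-weak theorem concerns globally bounded semicontinuous
functions. Within the class \eqref{eq:class}, Theorem~\ref{thm:general}
covers every \(p>1\) and allows unbounded exterior values.

Several of our tools are borrowed. Passing from viscosity to weak
solutions by infimal convolution is the method of Julin and Juutinen
\cite{JJ}; see \cite{Sil} for the parabolic case. Extrema over balls were
used by Caffarelli \cite{Caf} for free boundaries, and extrema over
space-time sets by Kim and Po\v z\'ar \cite{KP} for elliptic-parabolic
equations. In those papers they serve comparison arguments, while here
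they provide integral estimates. The treatment of the time derivative in
Lemma~\ref{lem:contact} goes back to Alt and Luckhaus \cite{AL} and
\cite{Otto}. Theorem~\ref{thm:general} says that the zero level is nearly
removable. For local equations, level sets are known to be removable for
\(C^1\) functions \cite{JL}.

\subsection{Outline of the proof}

Write \(\beta=J_q\). An infimal convolution changes the value of \(u\),
and with it the coefficient \(\beta'(u)\). The resulting error is a small
factor times an uncontrolled time derivative. We therefore begin by
replacing \(u\) with its minimum \(w\) over a cylinder of size \(r\).
This operation only translates values, so it creates no such error. In
time, \(w\) has at most \(C/r\) intervals of monotonicity, and so do its
infimal convolutions. Hence the error tends to zero in \(L^1\).
When \(\beta\in C^1(\R)\), nothing more is needed.

When \(\beta'\) is singular at zero, we use that each time slice of
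\(\{w\le0\}\) is a union of balls of radius \(r\). The equation bounds
the interaction of this set with the positive phase, and this yields a
Hardy inequality for \(w_+\). We can then hide the zero level behind a
power of the distance function, at a cost that is small in \(L^1\).

The converse rests on an integral inequality over the set where a smooth
function exceeds a weak supersolution. For \(q=p<2\), the definition in
\cite{XZ} admits tests at zeros on which the operator is not continuous.
These need a separate growth lemma.

Section~\ref{sec:prelim} contains the definitions.
Sections~\ref{sec:envelopes} and~\ref{sec:viscweak} lead from viscosity
to weak supersolutions, and Sections~\ref{sec:weakvisc}
and~\ref{sec:zeros} lead back. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}, and the hypotheses are examined in
Section~\ref{sec:scope}.

\section{Preliminaries}
\label{sec:prelim}

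Throughout, \(\beta=J_q\). In each sense considered below, \(u\) is a
subsolution if \(-u\) is a supersolution, and a solution if it is both.
It is therefore enough to study supersolutions.

\subsection{Weak formulation}

For \(0\le\rho<\sigma\le\infty\), define
\begin{align*}
 L_{\rho,\sigma}g(x)&=2\int_{\rho<|h|<\sigma}J_p(g(x)-g(x+h))K(h)\dd h,\\
 \E_{\rho,\sigma}(g,\eta)&=\iint_{\rho<|x-y|<\sigma}
 J_p(g(x)-g(y))(\eta(x)-\eta(y))K(x-y)\dd x\dd y,
\end{align*}
with a principal value in the first line if \(\rho=0\). On functions of
\((x,t)\), these act at fixed \(t\). If \(\rho>0\), then
\(\E_{\rho,\sigma}(g,\eta)=\int\eta L_{\rho,\sigma}g\). We shall often
use that
\begin{equation}
 g\le\tilde g,\quad g(x)=\tilde g(x)\quad\Longrightarrow\quad
 L_{\rho,\sigma}g(x)\ge L_{\rho,\sigma}\tilde g(x).
 \label{eq:monotone}
\end{equation}

\begin{definition}
A function \(u\) in the class \eqref{eq:class} is a \emph{weak
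supersolution} of \eqref{eq:general} if
\(u\in L^p_\loc(I;W^{s,p}_\loc(\Omega))\) and
\[
 -\iint_Q\beta(u)\eta_t+\int_I\E_{0,\infty}(u,\eta)\dd t\ge0
 \qquad\hbox{for all }0\le\eta\in C_c^\infty(Q).
\]
\end{definition}

For \(a,b,\zeta_1,\zeta_2\ge0\) we have the standard inequality
(compare \cite[Lemma~4.2]{XZ})
\begin{equation}
 J_p(a-b)(a\zeta_1^p-b\zeta_2^p)
 \ge\tfrac12|a-b|^p\max\{\zeta_1,\zeta_2\}^p
 -C_p\max\{a,b\}^p|\zeta_1-\zeta_2|^p.
 \label{eq:cutoff}
\end{equation}
Indeed, if \(\zeta_1\ge\zeta_2\), the left side is at least
\(|a-b|^p\zeta_1^p-pb|a-b|^{p-1}\zeta_1^{p-1}(\zeta_1-\zeta_2)\), and
Young's inequality applies. The other case is symmetric.

\subsection{Viscosity tests}

Let \(z_0=(x_0,t_0)\) and
\(C^-=\overline{B_\rho(x_0)}\times[t_0-a,t_0]\subset Q\).
A \emph{lower test} for \(u\) at \(z_0\), with radius \(\rho\), is a
function \(\phi\) of class \(C^{2,1}\) near \(C^-\) such that
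\(\phi\le u\) on \(C^-\) and \(\phi(z_0)=u(z_0)\). It is
\emph{admissible} if \(p>2/(2-s)\), or if \(D\phi(z_0)\ne0\), or if for
some \(\kappa>sp/(p-1)\) and all \(x\ne x_0\) near \(x_0\),
\[
 c|x-x_0|^{\kappa-1}\le|D\phi(x,t_0)|,\qquad
 |D^2\phi(x,t_0)|\le C|x-x_0|^{\kappa-2}.
\]
We consider three conditions.
\begin{itemize}
\item[(V)] For every admissible lower test \(\phi\) for \(u\) at \(z_0\),
\[
 \beta'(u(z_0))\phi_t(z_0)+L_{0,\rho}\phi(z_0)+L_{\rho,\infty}u(z_0)\ge0 .
\]
\item[(Z)] If \(u\ge0\) on \(C^-\), then \(L_{\rho,\infty}u(z_0)\ge0\).
\item[(Z\('\))] For every lower test \(\psi\) for \(\beta(u)\) at \(z_0\),
admissible or not,
\[
 \psi_t(z_0)-2\pv\int_{B_\rho}\psi(x_0+h,t_0)K(h)\dd h
 +L_{\rho,\infty}u(z_0)\ge0 .
\]
\end{itemize}

\begin{definition}
\label{def:viscosity}
Let \(u\) be in the class \eqref{eq:class}. It is a \emph{reduced
supersolution} if (V) holds wherever \(u(z_0)\ne0\) and (Z) holds wherever
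\(u(z_0)=0\). For \(q\ge2\), it is a \emph{viscosity supersolution} if
(V) holds at every point. For \(q=p<2\), it is a \emph{viscosity
supersolution} if (V) holds wherever \(u(z_0)\ne0\) and (Z\('\)) holds
wherever \(u(z_0)=0\).
\end{definition}

For \(q=p\), these viscosity supersolutions are those of
\cite[Definitions~2.4 and~2.5]{XZ}. When \(p<2\), that paper tests
\(\beta(u)\) at nonzero contacts as well. This is the same as (V),
because \(\beta\) is a smooth diffeomorphism near a nonzero value, and
because shrinking \(\rho\) only strengthens the inequality, by
\eqref{eq:monotone}.

Every viscosity supersolution is a reduced supersolution. To obtain (Z),
take \(\psi=0\) in (Z\('\)), or take \(\phi=-\epsilon|x-x_0|^\kappa\) with
a large \(\kappa\) in (V) and let \(\epsilon\to0\).

\subsection{Localization}

For \(u\) in the class \eqref{eq:class} and \(R>0\), put
\begin{equation}
 f_R=-L_{R,\infty}u .
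 \label{eq:source}
\end{equation}
This function is continuous in \(Q\). Indeed, the map
\((x,t)\mapsto J_p(u(\cdot,t)-u(x,t))\) is continuous into
\(L^1(\varpi\dd y)\). The weights \(\one_{\{|y-x|>R\}}K(y-x)/\varpi(y)\)
are bounded, locally uniformly in \(x\), and converge for almost every
\(y\) when \(x\) converges.

Let \(D\) be a bounded open set, \(J\) a bounded open interval, \(u\) a
continuous function on the closure of \((D+B_R)\times J\), and
\(f\in C(\overline{D\times J})\). Weak and reduced supersolutions of
\begin{equation}
 \partial_t\beta(u)+L_{0,R}u=f\quad\hbox{in }D\times J
 \label{eq:localized}
\end{equation}
are defined as above, with \(\E_{0,R}(u,\eta)-\int f\eta\) in place of
\(\E_{0,\infty}(u,\eta)\), and with \(L_{\rho,R}u-f\), \(\rho<R\), in
place of \(L_{\rho,\infty}u\). When \((D+B_R)\times J\Subset Q\), a weak
or reduced supersolution of \eqref{eq:general} is one of
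\eqref{eq:localized} with \(f=f_R\). The rescaling \(u(Rx,R^{sp}t)\)
reduces matters to \(R=1\).

\subsection{Principal values}

\begin{lemma}
\label{lem:flatten}
Let \(g\in C^2(\overline{B_\sigma})\) satisfy \(g(0)=0\), \(Dg(0)=b\ne0\),
and \(|D^2g|\le\Lambda|b|\), where \(\Lambda\sigma\le1/2\). Let \(F\) be
continuous, with \(|F(y)|\le|y|^{p-1}\) for \(|y|\le2|b|\sigma\). Then,
for \(0<\rho<\sigma\),
\[
 \left|\int_{\rho<|h|<\sigma}\bigl[F(g(h))-F(b\cdot h)\bigr]K(h)\dd h\right|
 \le C(N,s,p)\Lambda|b|^{p-1}\sigma^{p-sp}.
\]
\end{lemma}

\begin{proof}
The map \(S(h)=h+(g(h)-b\cdot h)b/|b|^2\) satisfies
\(b\cdot S(h)=g(h)\), \(|DS(h)-\mathrm{Id}|\le\Lambda|h|\), and
\(|S(h)-h|\le\Lambda|h|^2/2\). It is a diffeomorphism onto its image, and
the substitution \(h'=S(h)\) gives
\(K(h)\dd h=(1+O(\Lambda|h'|))K(h')\dd h'\). The \(O\)-term contributes at
most \(C\Lambda|b|^{p-1}\int_{B_{2\sigma}}|h'|^pK(h')\dd h'\). By the
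contraction principle, the annulus and its image differ only inside the
shells \(\bigl||h'|-\lambda\bigr|\le\Lambda\lambda^2/2\),
\(\lambda\in\{\rho,\sigma\}\). Each shell contributes at most
\(C\Lambda|b|^{p-1}\lambda^{p-sp}\).
\end{proof}

Taking \(F=J_p\), which is odd, shows that \(L_{0,\rho}\phi(z_0)\) exists
when \(D\phi(z_0)\ne0\). An admissible test with \(D\phi(z_0)=0\) satisfies
\begin{equation}
 |\phi(x_0+h,t_0)-\phi(z_0)|\le C|h|^\kappa
 \quad\hbox{for some }\kappa\ge2\hbox{ with }\kappa(p-1)>sp,
 \label{eq:flat}
\end{equation}
where \(\kappa=2\) if \(p>2/(2-s)\). In that case the integral converges
absolutely. In both cases \(L_{0,\sigma}\phi(z_0)\to0\) as \(\sigma\to0\).

\begin{lemma}
\label{lem:power}
Let \(\kappa\ge2\), \(\kappa(p-1)>sp\), and \(g(x)=|x|^\kappa\). For
\(0\le\rho<\sigma<\infty\),
\[
 |L_{\rho,\sigma}g(x)|\le C(|x|+\sigma)^{\kappa(p-1)-p}\sigma^{p-sp}.
\]
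The right side tends to zero with \(\sigma\), uniformly for bounded \(x\).
\end{lemma}

\begin{proof}
Let \(\sigma_0=\min\{\sigma,c_\kappa|x|\}\), with \(c_\kappa>0\) small. On
\(|h|<\sigma_0\), apply Lemma~\ref{lem:flatten} to \(g(x+\cdot)-g(x)\),
with \(F=J_p\), \(|b|=\kappa|x|^{\kappa-1}\), and \(\Lambda=C/|x|\). This
part is at most \(C|x|^{\kappa(p-1)-p}\sigma_0^{p-sp}\), which is the
claim if \(\sigma_0=\sigma\). Otherwise it is at most
\(C\sigma^{\kappa(p-1)-sp}\). So is the remaining part, because
\(|g(x+h)-g(x)|\le C|h|^\kappa\) for \(|h|\ge c_\kappa|x|\).
\end{proof}

\section{Regularization by sliding minima}
\label{sec:envelopes}

In this section and the next, \(u\) is a reduced supersolution of
\eqref{eq:localized} with \(R=1\), and \(|u|\le k\) with \(k>0\). Extend
\(u\) and \(f\) to bounded uniformly continuous functions on \(\R^{N+1}\),
keeping \(|u|\le k\), and let \(\omega\) be a common modulus of continuity.
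Fix \(Q_0=D_0\times J_0\Subset D\times J\), and put \(D_i=D_0+B_{ir}\) for
\(i\ge1\). Here \(r\in(0,1/2)\) is so small that the \(2r\)-neighborhood of
\(D_5\times J_0\) is compactly contained in \(D\times J\). Constants
\(C_r\) may depend on \(r\) and on the data, but not on the parameters
\(\varepsilon,c,M\) introduced below.

Let \(\mathcal H=\overline{B_r}\times[-r,r]\), \(\kappa=2+p/(p-1)\), and
\(P(x,t)=(|x|^\kappa+t^2)/\varepsilon\). Define
\begin{equation}
 w(z)=\min_{\xi\in\mathcal H}u(z+\xi),\qquad
 v(z)=\min_{\hat z\in\R^{N+1}}\{w(\hat z)+P(z-\hat z)\}.
 \label{eq:envelopes}
\end{equation}
Then \(w\) has modulus \(\omega\), \(|w-u|\le\omega(2r)\), the function
\(v\) is Lipschitz, and \(-k\le v\le w\).

Given \(z\), let \(\hat z\) be a minimizer, and choose
\(z^*\in\hat z+\mathcal H\) with \(u(z^*)=w(\hat z)\). Since
\(P(z-\hat z)\le2k\), we have \(|z-\hat z|\to0\) uniformly as
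\(\varepsilon\to0\). Also
\begin{equation}
 u(z^*)\le v(z)\le w(z)\le u(z^*)+\omega(|z-\hat z|).
 \label{eq:close}
\end{equation}
For every \(\xi\in\R^{N+1}\) we have \(w(\hat z+\xi)\le u(z^*+\xi)\).
Using \(\hat z+\xi\) as a competitor, first at \(z\) and then at
\(z+\xi\), we obtain
\begin{align}
 u(z^*+\xi)&\ge v(z)-P(z-\hat z-\xi),\label{eq:test}\\
 u(z^*+\xi)-u(z^*)&\ge v(z+\xi)-v(z).\label{eq:increments}
\end{align}
Both are equalities at \(\xi=0\).

The following bound is the reason for taking the first minimum in
\eqref{eq:envelopes}. It is uniform in \(\varepsilon\).

\begin{lemma}
\label{lem:variation}
For each \(x\), the function \(\beta(v(x,\cdot))\) is locally absolutely
continuous, and for all \(\ell>0\),
\[
 \int_{J_0}|v_t|\dd t\le C_r,\qquad
 \int_{J_0}|\partial_t\beta(v)|\one_{\{|v|\le\ell\}}\dd t\le C_r\ell^{q-1}.
\]
\end{lemma}

\begin{proof}
The two minima in \eqref{eq:envelopes} commute. Hence
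\(v(x,t)=\min_{[t-r,t+r]}g\) for a continuous function \(g\) depending on
\(x\). For \(|t-t_*|\le r\),
\[
 v(x,t)=\min\Bigl\{\min_{[t-r,t_*]}g,\ \min_{[t_*,t+r]}g\Bigr\}.
\]
The first entry is nondecreasing in \(t\), and the second is
nonincreasing. Thus every interval of length \(2r\) splits into at most
two intervals on which \(v(x,\cdot)\) is monotone. On each of them,
\(\beta(v)\) is the composition of an absolutely continuous function with
a monotone Lipschitz function. The estimates follow by the change of
variables formula.
\end{proof}

\begin{lemma}
\label{lem:inequality}
For each \(c\in(0,1)\) there are \(\varepsilon>0\) and \(\rho\in(0,c)\)
such that \(w-c/2\le v\le w\) and
\begin{equation}
 \partial_t\beta(v)+L_{\rho,1}v\ge f-\omega(2r)-c(1+|v_t|)
 \label{eq:envelope-inequality}
\end{equation}
almost everywhere in \((D_5\times J_0)\cap\{|v|\ge c/2\}\).
\end{lemma}

\begin{proof}
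Let \(z\) be a point of this set at which \(v_t\) exists. If
\(\varepsilon\) is small, independently of \(z\), then \eqref{eq:close}
gives \(w-v\le c/2\) everywhere, and
\[
 |z^*-z|\le2r,\qquad u(z^*)\ne0,\qquad
 |\beta'(u(z^*))-\beta'(v(z))|\le c.
\]
By \eqref{eq:test}, the function \(\phi(z^*+\xi)=v(z)-P(z-\hat z-\xi)\) is
an admissible lower test for \(u\) at \(z^*\). Since
\(w(\hat z)+P(\cdot-\hat z)\) touches \(v\) from above at \(z\), we have
\(\phi_t(z^*)=P_t(z-\hat z)=v_t(z)\). By Lemma~\ref{lem:power},
\(|L_{0,\rho}\phi(z^*)|\le c\) for all small \(\rho\), independently of
\(z\). Finally, \eqref{eq:increments} gives
\(L_{\rho,1}u(z^*)\le L_{\rho,1}v(z)\). Now apply (V) at \(z^*\).
\end{proof}

From now on, \(v_c\) and \(\rho_c\) denote the function and the radius
given by this lemma. The next statement is our only use of (Z) in the
viscosity-to-weak direction.

\begin{lemma}
\label{lem:zero-set}
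For almost every \(z\in D_5\times J_0\) with \(w(z)=0\), we have
\(w\ge0\) near \(z\), and
\[
 L_{\sigma,1}w(z)\ge f(z)-\omega(2r)\quad\hbox{for all small }\sigma>0 .
\]
\end{lemma}

\begin{proof}
The set \(G=\{w<0\}\) is a union of translates of \(\mathcal H\). It
therefore has positive lower density at every point of \(\overline G\),
and \(\overline G\setminus G\) is a null set by the Lebesgue density
theorem. Let \(z\notin\overline G\) and \(0=w(z)=u(z+\xi)\), with
\(\xi\in\mathcal H\). Then \(u(\cdot+\xi)\ge w\) everywhere and \(w\ge0\)
near \(z\). By \eqref{eq:monotone} and (Z),
\(L_{\sigma,1}w(z)\ge L_{\sigma,1}u(z+\xi)\ge f(z+\xi)\).
\end{proof}

\section{Viscosity solutions are weak solutions}
\label{sec:viscweak}

Our aim is to remove the restriction \(|v|\ge c/2\) from
Lemma~\ref{lem:inequality}. For a viscosity supersolution with \(q\ge2\),
the proof of that lemma never needs the restriction, and
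Proposition~\ref{prop:approx} below follows at once with \(W_j=v_j\).
The next two subsections deal with reduced supersolutions.

\subsection{A Hardy inequality}

For \(c\ge0\), let
\[
 d_c(x,t)=\dist\bigl(x,\{w(\cdot,t)\le c\}\bigr)\in[0,\infty],\qquad d=d_0 .
\]
These functions are lower semicontinuous, and \(d_c\uparrow d\) as
\(c\downarrow0\) by compactness. Note that \(d>0\) exactly where \(w>0\).

\begin{lemma}
\label{lem:hardy}
The function
\[
 H(z)=w(z)^{p-1}d(z)^{-sp}
 +\int_{d(z)<|h|<1}w_+(x+h,t)^{p-1}K(h)\dd h
\]
is integrable over \(Q_0\cap\{w>0\}\).
\end{lemma}

\begin{proof}
\emph{Step 1: the negative phase.}
Choose \(0\le\zeta\in C_c^\infty(D_5)\) with \(\zeta=1\) on \(D_4\). Put
\(V=v_c+c\) and \(\eta=\zeta^p(1+V_-)\one_{\{V<0\}}\). Inequality
\eqref{eq:envelope-inequality} holds almost everywhere on
\(\{\eta\ne0\}\), for \(t\in J_0\). Multiplying it by \(\eta\) and using
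Lemma~\ref{lem:variation}, we get
\[
 \int_{J_0}\E_{\rho_c,1}(v_c,\eta)\dd t\ge-C_r .
\]
Consider the numerator of the integrand, suppressing \(t\). If
\(V(x),V(y)<0\), it is at most \(C|\zeta(x)-\zeta(y)|^p\), by
\eqref{eq:cutoff} with \(a=1+V_-(x)\) and \(b=1+V_-(y)\). If
\(V(x)<0\le V(y)\), it is at most \(-|v_c(x)-v_c(y)|^{p-1}\zeta(x)^p\).
If \(V(x),V(y)\ge0\), it vanishes. When \(w(x)<0\le w(y)\), the second
case occurs for all small \(c\). Fatou's lemma therefore gives
\begin{equation}
 \int_{J_0}\iint_{\substack{x\in D_4,\ |x-y|<1\\ w(x,t)<0\le w(y,t)}}
 |w(x,t)-w(y,t)|^{p-1}K(x-y)\dd x\dd y\dd t<\infty .
 \label{eq:cross}
\end{equation}

\emph{Step 2: the zero set.}
Letting \(\sigma\to0\) in Lemma~\ref{lem:zero-set} shows that, almost
everywhere on \((D_3\times J_0)\cap\{w=0\}\),
\[
 \int_{B_1}w_+(x+h,t)^{p-1}K(h)\dd h
 \le C_r+\int_{B_r}w_-(x+h,t)^{p-1}K(h)\dd h .
\]
The right side is integrable over that set by \eqref{eq:cross}. Using
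\eqref{eq:cross} once more for the points where \(w<0\), and writing
\(A_t=\{w(\cdot,t)\le0\}\), we find
\begin{equation}
 \int_{J_0}\int_{A_t\cap D_3}\int_{B_1(x)}
 w_+(y,t)^{p-1}K(x-y)\dd y\dd x\dd t<\infty .
 \label{eq:interaction}
\end{equation}

\emph{Step 3: density.}
The set \(A_t\) is a union of closed balls of radius \(r\). If
\(y\in D_1\) and \(0<d=d(y,t)\le r\), then \(A_t\cap\overline{B_{2d}(y)}\)
contains a ball of radius \(d/2\). Hence the integral of \(K(x-y)\) over
\(x\in A_t\cap D_3\cap B_1(y)\) is at least \(c_{N,s,p}\,d^{-sp}\). By
\eqref{eq:interaction}, the function \(w^{p-1}d^{-sp}\) is integrable over
\((D_1\times J_0)\cap\{w>0\}\); where \(d>r\), it is bounded.

In the second term of \(H\), the range \(|h|\ge r\) contributes at most
\(C_r\). If \(x\in D_0\) and \(d(x,t)<|x-y|<r\), then \(y\in D_1\) and
\(d(y,t)\le2|x-y|\). The integral of \(K(x-y)\) over all such \(x\) is at
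most \(Cd(y,t)^{-sp}\). Tonelli's theorem finishes the proof.
\end{proof}

\subsection{Removal of the zero level}

\begin{proposition}
\label{prop:approx}
There are Lipschitz functions \(v_j\), bounded Borel functions \(W_j\),
numbers \(\rho_j\to0\), and functions \(e_j\to0\) in \(L^1(Q_0)\) with the
following properties. Both \(v_j\) and \(W_j\) converge uniformly to \(u\),
each \(\beta(v_j)\) is absolutely continuous in time, and
\begin{gather}
 \|v_j-W_j\|_\infty\|\partial_t\beta(v_j)\|_{L^1(Q_0)}\to0,
 \label{eq:product}\\
 \partial_t\beta(v_j)+L_{\rho_j,1}W_j\ge f-e_j
 \quad\hbox{almost everywhere in }Q_0.
 \label{eq:approx}
\end{gather}
\end{proposition}

\begin{proof}
Fix \(r\) and \(M\ge k+1\). For \(c\in(0,1)\), put
\[
 W_c=\min\{v_c,\ Md_c^\kappa-c\},\qquad E_c=\{Md_c^\kappa-c\le v_c\}.
\]

At a point outside \(E_c\), either \(w>c\), and then \(v_c>c/2\), or
\(d_c=0\), and then \(v_c<-c\). So Lemma~\ref{lem:inequality} applies
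almost everywhere in \(Q_0\setminus E_c\). By \eqref{eq:monotone}, we may
replace \(L_{\rho_c,1}v_c\) by \(L_{\rho_c,1}W_c\) there.

On \(E_c\) we have \(d_c^\kappa\le(k+1)/M\le1\). With
\(\ell_M=\omega(((k+1)/M)^{1/\kappa})\), it follows that
\begin{equation}
 -c\le W_c\le v_c\le w\le c+\ell_M\quad\hbox{on }E_c .
 \label{eq:small}
\end{equation}
Let \(z=(x,t)\in E_c\), and let \(x'\) be a point of
\(\{w(\cdot,t)\le c\}\) nearest to \(x\). Then \(M|\cdot-x'|^\kappa-c\)
touches \(W_c(\cdot,t)\) from above at \(x\). Since \(\kappa(p-1)>p\),
\eqref{eq:monotone} and Lemma~\ref{lem:power} give
\begin{equation}
 L_{\rho_c,\sigma}W_c(z)\ge-CM^{p-1}(d_c(z)+\sigma)^{\kappa(p-1)}\sigma^{-sp}
 \qquad(\rho_c<\sigma\le1).
 \label{eq:near}
\end{equation}
Define
\[
 g_c=\bigl(f-\omega(2r)-L_{\rho_c,1}W_c\bigr)_+\one_{E_c}.
\]
Taking \(\sigma=1\) in \eqref{eq:near} shows that \(g_c\) is bounded
uniformly in \(c\).

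Let \(c\to0\). Then \(W_c\) converges pointwise and boundedly to
\(W=\min\{w,Md^\kappa\}\le w\). Hence \(L_{\sigma,1}W_c\to L_{\sigma,1}W\)
pointwise for each \(\sigma>0\). We distinguish three kinds of points
\(z\in Q_0\).
\begin{itemize}
\item If \(w(z)<0\), or if \(0<w(z)<Md(z)^\kappa\), then \(z\notin E_c\)
for small \(c\). So \(g_c(z)\to0\).
\item If \(w(z)=0\), then \(d_c(z)=0\) and
\(L_{\sigma,1}W(z)\ge L_{\sigma,1}w(z)\). For almost every such \(z\),
Lemma~\ref{lem:zero-set} and \eqref{eq:near} give
\[
 \limsup_{c\to0}g_c(z)\le CM^{p-1}\sigma^{\kappa(p-1)-sp}
\]
for all small \(\sigma\). So again \(g_c(z)\to0\).
\item The remaining points form the set
\(T_M=Q_0\cap\{0<Md^\kappa\le w\}\). Here we use \eqref{eq:near} with
\(\sigma=d(z)\). Since \(W(z)>0\), we have
\(J_p(W(z)-W(y,t))\ge-w_+(y,t)^{p-1}\). Thus
\[
 \limsup_{c\to0}g_c(z)\le\|f\|_\infty+CH(z),
\]
with \(C\) independent of \(M\).
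\end{itemize}
The sets \(T_M\) decrease to the empty set as \(M\to\infty\). By Fatou's
lemma and Lemma~\ref{lem:hardy},
\[
 \lim_{M\to\infty}\limsup_{c\to0}\|g_c\|_{L^1(Q_0)}=0 .
\]

Altogether, \(\partial_t\beta(v_c)+L_{\rho_c,1}W_c\ge f-e\) almost
everywhere in \(Q_0\), where
\[
 e=\omega(2r)+c(1+|\partial_tv_c|)+g_c+|\partial_t\beta(v_c)|\one_{E_c}.
\]
By Lemma~\ref{lem:variation} and \eqref{eq:small},
\begin{gather*}
 \|e\|_{L^1(Q_0)}\le|Q_0|\omega(2r)+C_rc+\|g_c\|_{L^1(Q_0)}
 +C_r(c+\ell_M)^{q-1},\\
 \|v_c-W_c\|_\infty\le2c+\ell_M,\qquad
 \|\partial_t\beta(v_c)\|_{L^1(Q_0)}\le C_r .
\end{gather*}
To conclude, choose first \(r\) small, then \(M\) large, and then \(c\)
small.
\end{proof}

\subsection{Energy estimate and passage to the limit}

We write \([\zeta]^p=\iint|\zeta(x)-\zeta(y)|^pK(x-y)\dd x\dd y\).

\begin{proposition}
\label{prop:viscweak}
A reduced supersolution \(u\) of \eqref{eq:localized}, with \(R=1\) and
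\(|u|\le k\), is a weak supersolution. For \(\zeta\in C_c^\infty(D)\) with
\(0\le\zeta\le1\), it satisfies
\begin{multline}
 \int_J\iint_{|x-y|<1}\max\{\zeta(x),\zeta(y)\}^p
 |u(x,t)-u(y,t)|^pK(x-y)\dd x\dd y\dd t\\
 \le C(p,q)\bigl(k^q|D|+k^p|J|[\zeta]^p+k\|f\|_{L^1(D\times J)}\bigr).
 \label{eq:energy}
\end{multline}
\end{proposition}

\begin{proof}
Choose \(Q_0\) with \(\supp\zeta\subset D_0\). For large \(j\), we have
\(0\le2k-W_j\le4k\). Multiply \eqref{eq:approx} by \((2k-W_j)\zeta^p\) and
integrate over \(Q_0\). In the time term, \eqref{eq:product} lets us
replace \(W_j\) by \(v_j\), up to \(o(1)\). The integrand is then
\(\zeta^p\partial_t\int_0^{v_j}(2k-\ell)\dd\beta(\ell)\), so this term is
at most \(Ck^q|D|+o(1)\). In the spatial term, apply \eqref{eq:cutoff}
with \(a=2k-W_j(x,t)\) and \(b=2k-W_j(y,t)\). We obtain
\eqref{eq:energy} for \(W_j\), with the integral restricted to
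\(t\in J_0\) and \(|x-y|>\rho_j\), and with an error \(o(1)\). Fatou's
lemma and the exhaustion \(J_0\uparrow J\) give \eqref{eq:energy}. In
particular, \(u\in L^p_\loc(J;W^{s,p}_\loc(D))\).

Now let \(0\le\eta\in C_c^\infty(Q_0)\), and take \(\zeta=1\) on the
spatial projection of \(\supp\eta\). By \eqref{eq:approx},
\[
 -\iint\beta(v_j)\eta_t+\int_{J_0}\E_{\rho_j,1}(W_j,\eta)\dd t
 \ge\iint(f-e_j)\eta .
\]
On the set where \(|x-y|<1\) and \(\eta(x,t)\ne\eta(y,t)\), the functions
\[
 J_p(W_j(x,t)-W_j(y,t))\one_{\{|x-y|>\rho_j\}}
\]
are bounded in \(L^{p/(p-1)}(K\dd x\dd y\dd t)\), by the estimate just
proved. They converge almost everywhere to \(J_p(u(x,t)-u(y,t))\), and
hence weakly. Letting \(j\to\infty\) gives the weak inequality.
\end{proof}

\section{Weak solutions are viscosity solutions}
\label{sec:weakvisc}

In this section \(u\) is a weak supersolution of \eqref{eq:general} in the
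class \eqref{eq:class}, and \(f_\sigma\) is given by \eqref{eq:source}.

\subsection{An inequality on the crossing set}

Let \(G_n(\ell)=\min\{1,n\ell_+\}\).

\begin{lemma}
\label{lem:contact}
Let \(\mathcal C=\overline{B_{2\sigma}(x_0)}\times[t_1,t_0]\subset Q\) and
\(\Phi\in C^1(\mathcal C)\). Suppose that the closure of
\(U=\mathcal C\cap\{\Phi>u\}\) lies in \(B_\sigma(x_0)\times(t_1,t_0]\),
and that \(L_{\rho,\sigma}\Phi\le\Lambda\) on \(U\) for all
\(\rho\in(0,\sigma)\). Then, for every \(n\),
\begin{equation}
 \iint_U(f_\sigma-\Lambda)G_n(\Phi-u)
 \le\iint_Un\bigl[\beta(\Phi)-\beta(\max\{u,\Phi-\tfrac1n\})\bigr]\Phi_t .
 \label{eq:contact}
\end{equation}
\end{lemma}

\begin{proof}
Let \(\eta=G_n(\Phi-u)\) on \(\mathcal C\) and \(\eta=0\) elsewhere. For
small \(\tau>0\), put \(\eta^\tau(t)=\tau^{-1}\int_t^{t+\tau}\eta\). This
function is nonnegative, Lipschitz in time, compactly supported in \(Q\),
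and belongs to \(L^p(I;W^{s,p}(\R^N))\). By mollification it may be used
as a test, which gives
\begin{equation}
 \iint\frac{\beta(u(t))-\beta(u(t-\tau))}{\tau}\,\eta(t)
 +\int\E_{0,\sigma}(u,\eta^\tau)\dd t\ge\iint f_\sigma\eta^\tau .
 \label{eq:steklov}
\end{equation}

Set \(B(a,b)=\int_b^\infty G_n(a-\ell)\dd\beta(\ell)\ge0\). Since
\(G_n(a-\ell)\) is nonincreasing in \(\ell\),
\[
 [\beta(u(t))-\beta(u(t-\tau))]\eta(t)
 \le B(\Phi(t),u(t-\tau))-B(\Phi(t),u(t)).
\]
Integrate over \(t_1+\tau<t<t_0\). The function \(B(\Phi,u)\) is
nonnegative and vanishes near \(t=t_1\). The first term of
\eqref{eq:steklov} is therefore at most
\[
 \int_{t_1}^{t_0-\tau}\int_{B_{2\sigma}(x_0)}
 \frac{B(\Phi(t+\tau),u(t))-B(\Phi(t),u(t))}{\tau}\dd x\dd t .
\]
As \(\partial_aB=n[\beta(\max\{b,a\})-\beta(\max\{b,a-1/n\})]\) is
continuous, this converges to the right side of \eqref{eq:contact} as
\(\tau\to0\).

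In the other terms we use that \(\eta^\tau\to\eta\) in
\(L^p(I;W^{s,p}(\R^N))\). The function \(\eta\) is a nondecreasing function
of \(\Phi-u\), and \(J_p\) is increasing. Hence, for almost every \(t\),
\[
 \E_{0,\sigma}(u,\eta)\le\E_{0,\sigma}(\Phi,\eta)
 =\lim_{\rho\to0}\int\eta L_{\rho,\sigma}\Phi\le\Lambda\int\eta .
 \qedhere
\]
\end{proof}

\subsection{The viscosity inequalities}

\begin{proposition}
\label{prop:weakvisc}
The function \(u\) is a reduced supersolution. If \(q\ge2\), it is a
viscosity supersolution.
\end{proposition}

\begin{proof}
\emph{Condition \textup{(V)}.}
Let \(\phi\) be an admissible lower test at \(z_0\), with radius \(\rho\),
and assume that \(u(z_0)\ne0\) or \(q\ge2\). There is a function
\[
 g(x)=u(z_0)+A\bigl(|x_0-x_1|^\kappa-|x-x_1|^\kappa\bigr),
 \qquad\kappa\ge2,\quad\kappa(p-1)>sp,
\]
such that \(g<\phi(\cdot,t_0)\) in a punctured neighborhood of \(x_0\).
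If \(D\phi(z_0)=0\), use \eqref{eq:flat}, with \(x_1=x_0\) and \(A\)
large. If \(b=D\phi(z_0)\ne0\), take \(x_1=x_0+\lambda b/|b|\) and
\(A\kappa\lambda^{\kappa-1}=|b|\). Then \(Dg(x_0)=b\) and
\(D^2g(x_0)\le-(|b|/\lambda)\mathrm{Id}\), so any small \(\lambda\) works.

Fix \(\nu>0\). Freezing the spatial profile as in \cite[Section~5]{XZ},
put
\[
 \Phi_\epsilon(x,t)=g(x)+(\phi_t(z_0)+\nu)(t-t_0)+\epsilon .
\]
If \(\sigma<\rho/2\) and \(t_0-t_1\) are small, then \(\Phi_0<u\) on
\(\mathcal C\setminus\{z_0\}\). So the sets \(U\) have positive measure
and shrink to \(z_0\) as \(\epsilon\downarrow0\). By
Lemma~\ref{lem:power}, we may apply Lemma~\ref{lem:contact} with a
constant \(\Lambda(\sigma)\) that tends to zero with \(\sigma\). The
function \(\beta\) is \(C^1\) near \(u(z_0)\). Let \(n\to\infty\) in
\eqref{eq:contact}, divide by \(|U|\), and let \(\epsilon\to0\). This gives
\[
 \beta'(u(z_0))(\phi_t(z_0)+\nu)+L_{\sigma,\infty}u(z_0)\ge-\Lambda(\sigma).
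\]
By \eqref{eq:monotone},
\(L_{\sigma,\infty}u\le L_{\sigma,\rho}\phi+L_{\rho,\infty}u\) at \(z_0\).
Letting \(\sigma\to0\) and then \(\nu\to0\) proves (V).

\emph{Condition \textup{(Z)}.}
Let \(u(z_0)=0\) and \(u\ge0\) on \(C^-\). Take \(\sigma=\rho/2\) and
\(\mathcal C=C^-\). Since \(f_\rho(z_0)\le f_\sigma(z_0)\), it suffices to
prove that \(f_\sigma(z_0)\le0\). Otherwise \(f_\sigma\ge\delta>0\) on
\(B_\lambda(x_0)\times(t_2,t_0]\), for some \(\lambda<\sigma\) and
\(t_2\in(t_1,t_0)\). Put
\[
 \Phi=\epsilon(t-t_2)_+^\alpha\bigl(\lambda^\kappa-|x-x_0|^\kappa\bigr),
 \qquad\alpha=2+\frac1{q-1},\quad\kappa=2+\frac p{p-1}.
\]
Then \(z_0\in U\subset B_\lambda(x_0)\times(t_2,t_0]\), and
Lemma~\ref{lem:power} allows \(\Lambda=C\epsilon^{p-1}\). For
\(0\le\ell\le\Phi\), we have
\(\beta(\Phi)-\beta(\ell)\le C\Phi^{q-2}(\Phi-\ell)\). The integrand on
the right of \eqref{eq:contact} is thus at most
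\(C\Phi^{q-2}\Phi_t\le C\epsilon^{q-1}\). Letting \(n\to\infty\) gives
\(\delta\le C\epsilon^{p-1}+C\epsilon^{q-1}\), which is false for small
\(\epsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given \(D\times J\Subset Q\), choose \(R\) with \(D+B_R\Subset\Omega\),
pass to \eqref{eq:localized}, and rescale.
Proposition~\ref{prop:viscweak} then shows that reduced supersolutions
are weak supersolutions. Viscosity supersolutions are reduced
supersolutions, and Proposition~\ref{prop:weakvisc} gives the remaining
implications.
\end{proof}

\section{Tests at zeros in the singular range}
\label{sec:zeros}

Theorem~\ref{thm:general} contains Theorem~\ref{thm:main} for \(p\ge2\).
In this section \(q=p<2\), and \(u\) is a reduced supersolution in the
class \eqref{eq:class}. It remains to prove that \(u\) satisfies
(Z\('\)) at its zeros. We translate the point under consideration to the
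origin, and write \(\gamma=\beta^{-1}\) and \(m=1/(p-1)>1\).

\subsection{A growth lemma}

\begin{lemma}
\label{lem:growth}
Let \(\overline{B_{3r}}\times[-\tau,0]\subset Q\), with
\(0<\tau\le r^{sp}\). Let \(k>0\), \(|\lambda|\tau\le k\), and
\(\mu\le k\). Suppose that
\begin{itemize}
\item \(\beta(u)\ge-k\) on \(\overline{B_{3r}}\times[-\tau,0]\);
\item \(\beta(u)\ge\mu\) on \(\overline{B_{2r}}\times\{-\tau\}\);
\item \(f_r\ge\lambda\) on
\((\overline{B_{2r}}\times[-\tau,0])\cap\{\beta(u)\le3k\}\).
\end{itemize}
Then, with \(C_0=C_0(N,s,p)\),
\[
 \beta(u(0,0))\ge\mu+\lambda\tau-C_0k(\tau r^{-sp})^{1/p}.
\]
\end{lemma}

\begin{proof}
Passing to \(u(rx,r^{sp}t)/\gamma(k)\), we may assume that \(r=k=1\). On
\(\overline{B_2}\times[-\tau,0]\), define
\[
 W(x,t)=\min\Bigl\{\min_{|h|\le1}u(x+h,t),\ \gamma(2+\lambda t)\Bigr\}.
\]
Then \(-1\le\beta(W)\le3\). We claim that \(W\) is a reduced supersolution
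of \(\partial_t\beta(W)+L_{0,1}W=\lambda\) in \(B_1\times(-\tau,0)\).
If \(W(x,t)=u(x+h,t)\) with \(|h|\le1\), then a lower test for \(W\)
translates to one for \(u\), at a point where \(f_1\ge\lambda\). Both (V)
and (Z) follow from \eqref{eq:monotone}. Otherwise
\(W(x,t)=\gamma(2+\lambda t)>0\). A lower test then satisfies
\(\beta'(W)\phi_t\ge\lambda\), and the spatial terms are nonnegative
because \(W(\cdot,t)\) has a maximum at \(x\). This proves the claim.

Apply Proposition~\ref{prop:viscweak} to \(W\), with a fixed nonzero
\(\zeta\in C_c^\infty(B_1)\), \(0\le\zeta\le1\). The right side of
\eqref{eq:energy} is at most \(C(N,s,p)\). Since
\[
 |\zeta(x)^p-\zeta(y)^p|\le p\max\{\zeta(x),\zeta(y)\}^{p-1}|\zeta(x)-\zeta(y)|,
\]
H\"older's inequality gives
\(\int_{-\tau}^0|\E_{0,1}(W,\zeta^p)|\dd t\le C\tau^{1/p}\). Test the weak
inequality with \(\zeta^p\) times a cutoff in time. By continuity of \(W\),
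\[
 \int\beta(W(x,0))\zeta^p\dd x
 \ge\int\bigl[\beta(W(x,-\tau))+\lambda\tau\bigr]\zeta^p\dd x-C\tau^{1/p}.
\]
On \(B_1\) we have \(W(\cdot,0)\le u(0,0)\) and
\(\beta(W(\cdot,-\tau))\ge\mu\). The lemma follows.
\end{proof}

\subsection{Proof of the inequality at zeros}

\begin{proposition}
\label{prop:zeros}
Condition \textup{(Z\('\))} holds at every zero of \(u\) in \(Q\).
\end{proposition}

\begin{proof}
Let \(u(0,0)=0\), and suppose that a lower test \(\psi\) for \(\beta(u)\)
violates (Z\('\)). Write \(a=\psi_t(0,0)\) and \(b=D\psi(0,0)\). We have
\(\psi\le\beta(u)\) on \(B_\rho\times\{0\}\), and
\(\pv\int_{B_\sigma}\psi(h,0)K(h)\dd h=O(\sigma^{2-sp})\), where \(sp<2\).
Hence there is \(\delta>0\) such that
\(f_\sigma(0,0)\ge a+5\delta\) for all small \(\sigma\). Put
\[
 a_1=a+2\delta,\qquad\Psi(x,t)=a_1t+b\cdot x-A|x|^2 .
\]
Fix \(A\) so large that, for all small \(\sigma,t_1\in(0,1)\),
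\begin{equation}
 \beta(u)\ge\Psi+|x|^2+\delta|t|\quad\hbox{on }
 \mathcal C=\overline{B_{2\sigma}}\times[-t_1,0].
 \label{eq:strict}
\end{equation}
Terms \(O(\sigma^{2-sp})\) and \(O(\sigma^{p-sp})\) will appear below, with
constants depending only on \(N,s,p,a_1,b,A\). We fix \(\sigma\) so small
that both are at most \(\delta/2\), and that \(8A\sigma\le|b|\) if
\(b\ne0\). By continuity, \(f_\sigma\ge a+\frac92\delta\) near the origin.

\emph{Step 1: a lower bound for \(f_r\).}
Let \(r<\sigma\), and let \(z=(x,t)\in\mathcal C\) be close to the origin,
with \(|\beta(u(z))|\le3k\) and \(|\Psi(z)|\le k\). By definition,
\[
 f_r(z)=f_\sigma(z)+2\int_{r<|h|<\sigma}J_p(u(x+h,t)-u(z))K(h)\dd h .
\]
Since \(p<2\), we have \(J_p(u(x+h,t)-u(z))\ge\beta(u(x+h,t))-Ck\). Also
\(\Psi(x+h,t)=\Psi(z)+D\Psi(z)\cdot h-A|h|^2\). The linear term integrates
to zero, and the quadratic term contributes \(O(\sigma^{2-sp})\). Thus
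\begin{equation}
 f_r(z)\ge a+4\delta-Ckr^{-sp}+2\Gamma_r(z),
 \label{eq:source-bound}
\end{equation}
where
\[
 \Gamma_r(z)=\int_{r<|h|<\sigma}(\beta(u)-\Psi)(x+h,t)K(h)\dd h\ge0 .
\]

\emph{Step 2: the case \(b=0\) or \(sp<1\).}
Let \(\tau=r^\alpha\), with \(sp<\alpha<2\) if \(b=0\) and
\(sp<\alpha<1\) otherwise. As \(r\to0\), we have \(\tau r^{-sp}\to0\), and
\(\Psi=a_1t+o(\tau)\) on \(\overline{B_{3r}}\times[-\tau,0]\). Take
\(\lambda=a+3\delta\) and \(k=(|a_1|+|\lambda|+1)\tau\). By
\eqref{eq:strict} and \eqref{eq:source-bound}, Lemma~\ref{lem:growth}
applies for small \(r\), with \(\mu=-a_1\tau-o(\tau)\). It gives
\(0\ge\delta\tau-o(\tau)\), a contradiction.

From now on, \(b\ne0\) and \(sp\ge1\).

\emph{Step 3: an improvement on the positive side.}
For \(\ell\in(0,1)\), define \(V(\xi)=\gamma((1+\ell)\xi)\) if \(sp=1\).
If \(sp>1\), define
\[
 V(\xi)=\ell^{m-1}\xi\quad\hbox{for }0\le\xi\le\ell,\qquad
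 V(\xi)=\gamma(\xi)\quad\hbox{otherwise}.
\]
In both cases \(V\) is Lipschitz on bounded sets, uniformly in \(\ell\).
It is convex on \([0,\infty)\), with \(V(0)=0\) and \(V(-y)\ge-V(y)\) for
\(y\ge0\). Consequently,
\begin{equation}
 V(\xi+y)+V(\xi-y)\ge2V(\xi)\qquad(\xi,y>0).
 \label{eq:midpoint}
\end{equation}
For \(y\le\xi\), this is convexity. For \(y>\xi\), the left side is at
least \(V(y+\xi)-V(y-\xi)\ge V(2\xi)\ge2V(\xi)\).

We claim that, if \(\ell\) is small, then \(u>\Phi:=V(\Psi-\epsilon)\) on
\(\mathcal C\) for all \(\epsilon\in(0,1)\). At a point where
\(u\le\Phi\), put \(\xi=\Psi-\epsilon\). By \eqref{eq:strict},
\[
 \beta(V(\xi))-\xi>|x|^2+\delta|t| .
\]
This forces \(\xi>0\) and \(|x|^2+\delta|t|\le C\ell\), and also
\(\xi<\ell\) if \(sp>1\). Suppose that such points exist, and let \(z_1\)
be one with the least time coordinate. For small \(\ell\), it is close to
the origin. Then \(\Phi\le u\) on \(\mathcal C\) up to that time, and
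\(\Phi(z_1)=u(z_1)>0\). The vector \(b_1=D\Psi(z_1)\) satisfies
\(|b|/2\le|b_1|\le2|b|\), and \(\Phi\) is smooth near \(z_1\) with nonzero
gradient. By (V) and \eqref{eq:monotone},
\[
 \partial_t\beta(\Phi)(z_1)+L_{0,\sigma}\Phi(z_1)\ge f_\sigma(z_1).
\]
Let \(F(y)=J_p(V(\xi)-V(\xi+y))\), where \(\xi=\Psi(z_1)-\epsilon\). Apply
Lemma~\ref{lem:flatten} to a constant multiple of \(F\), with
\(g(h)=b_1\cdot h-A|h|^2\). The error is \(O(\sigma^{p-sp})\), so
\begin{equation}
 \partial_t\beta(\Phi)(z_1)
 +\int_{B_\sigma}\bigl[F(b_1\cdot h)+F(-b_1\cdot h)\bigr]K(h)\dd h
 \ge a+4\delta .
 \label{eq:touch}
\end{equation}
The integrand is nonpositive by \eqref{eq:midpoint}. If \(sp=1\), it
follows that \((1+\ell)(a+2\delta)\ge a+4\delta\), which is false for
small \(\ell\).

If \(sp>1\), consider \(\frac54\xi<y<\frac32\xi\). Then
\(V(\xi+y)-V(\xi)\ge\ell^{m-1}y\), whereas
\[
 V(\xi)-V(\xi-y)=\ell^{m-1}\xi+(y-\xi)^m
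 \le\ell^{m-1}\bigl(\xi+2^{1-m}(y-\xi)\bigr)\le(1-c_p)\ell^{m-1}y
\]
with \(c_p>0\). Hence \(F(y)+F(-y)\le-c\,\ell^{2-p}\xi^{p-1}\). For small
\(\ell\), the set of \(h\in B_\sigma\) for which \(b_1\cdot h\) lies in
this range has \(K\dd h\)-measure at least \(c\,\xi^{-sp}\). Moreover,
\(\partial_t\beta(\Phi)(z_1)=(p-1)a_1(\ell/\xi)^{2-p}\). The left side of
\eqref{eq:touch} is therefore at most
\[
 (\ell/\xi)^{2-p}\bigl((p-1)a_1-c\,\xi^{1-sp}\bigr).
\]
As \(\ell\to0\), this tends to \(-\infty\), uniformly in
\(\xi\in(0,\ell)\). The claim is proved.

Now fix \(\ell\) and let \(\epsilon\to0\). We get
\(\beta(u)\ge(1+\ell)\Psi\) on \(\mathcal C\) if \(sp=1\), and
\(\beta(u)\ge(\ell/\Psi)^{2-p}\Psi\) on \(\mathcal C\cap\{0<\Psi<\ell\}\)
if \(sp>1\). Therefore
\begin{equation}
 \beta(u)-\Psi\ge\Theta\Psi_+\quad\hbox{in }\mathcal C,\hbox{ near the origin}.
 \label{eq:gain}
\end{equation}
This holds for some \(\Theta>0\) if \(sp=1\). If \(sp>1\), it holds for
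every \(\Theta>0\), in a neighborhood depending on \(\Theta\).

\emph{Step 4: conclusion.}
Let \(|x|\le2r\) and \(-r\le t\le0\). We have \(\Psi(x+h,t)\ge|b||h|/4\)
whenever \(b\cdot h\ge|b||h|/2\) and \(C_1r\le|h|\le r_0\). Here \(C_1\)
is large and \(r_0\) is small, depending on \(a_1,b,A\). Decreasing
\(r_0\) so that \eqref{eq:gain} applies, we obtain
\[
 \Gamma_r(x,t)\ge c\,\Theta\int_{C_1r}^{r_0}y^{-sp}\dd y,
\]
with \(c\) and \(C_1\) independent of \(\Theta\). Both for \(sp=1\) and
for \(sp>1\), it follows that \(r^{sp-1}\Gamma_r\to\infty\) as \(r\to0\),
uniformly in such \((x,t)\).

Fix \(\theta\in(0,1]\) with \(C_0\theta^{1/p}\le1/4\), and let
\(\tau=\theta r^{sp}\le r\). Choose \(C_2\), independent of \(r\), such
that \(|\Psi|\le k/4\) on \(\overline{B_{3r}}\times[-\tau,0]\) with
\(k=C_2r\). Put \(\lambda=k/\tau=C_2\theta^{-1}r^{1-sp}\) and
\(\mu=-k/4\). By \eqref{eq:strict} and \eqref{eq:source-bound}, the
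hypotheses of Lemma~\ref{lem:growth} hold for small \(r\). We conclude
that \(0=\beta(u(0,0))\ge k/2\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:general} with \(q=p\), the weak and the reduced
supersolutions coincide. They also coincide with the viscosity
supersolutions, by the same theorem if \(p\ge2\) and by
Proposition~\ref{prop:zeros} if \(p<2\). For subsolutions, apply this to
\(-u\).
\end{proof}

\section{The local equation}
\label{sec:local}

Let \(q=p\ge2\), \(\mathcal A(\xi)=|\xi|^{p-2}\xi\), and
\(\Delta_p\phi=\operatorname{div}\mathcal A(D\phi)\). As in \cite{LPSn},
a function \(u\in C(Q)\) is a viscosity supersolution if
\(\beta'(u)\phi_t-\Delta_p\phi\ge0\) at every point where a \(C^2\)
function \(\phi\) touches \(u\) from below. It is a weak supersolution if
\(u\in L^p_\loc(I;W^{1,p}_\loc(\Omega))\) and
\(\iint(-\beta(u)\eta_t+\mathcal A(Du)\cdot D\eta)\ge0\) for all
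\(0\le\eta\in C_c^\infty(Q)\).

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix \(Q_0\Subset Q\). Extend \(u\) from a compact neighborhood of
\(\overline{Q_0}\) to a uniformly continuous function with \(|u|\le k\).
Define \(w\) and \(v\) by \eqref{eq:envelopes}, now with \(\kappa=2\).
Relations \eqref{eq:close}--\eqref{eq:increments} and
Lemma~\ref{lem:variation} remain valid, and \(v\) is semiconcave.

By Alexandrov's theorem, \(v\) has a second-order expansion at almost
every \(z\in Q_0\). Subtract \(\nu|\cdot-z|^2\) from the Taylor polynomial.
By \eqref{eq:increments}, a translate of the result, shifted by a
constant, touches \(u\) from below at \(z^*\). Letting \(\nu\to0\) gives
\(\beta'(u(z^*))v_t(z)-\Delta_pv(z)\ge0\). Since \(\beta'\) is continuous,
\eqref{eq:close} and Lemma~\ref{lem:variation} show that
\[
 \partial_t\beta(v)-\Delta_pv\ge-e\quad\hbox{almost everywhere in }Q_0,
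\]
where \(\|e\|_{L^1(Q_0)}\to0\) as \(\varepsilon\to0\) with \(r\) fixed.
As in \cite{JJ}, the mollifications of \(v\) have \(-\Delta_p\) uniformly
bounded below, and their first and second derivatives converge almost
everywhere. Fatou's lemma gives
\(\iint\mathcal A(Dv)\cdot D\eta\ge-\iint\eta\Delta_pv\) for smooth
compactly supported \(\eta\ge0\). We thus obtain Lipschitz functions
\(v_j\to u\), uniformly, and \(e_j\to0\) in \(L^1(Q_0)\), with
\begin{equation}
 \iint\bigl(\eta\,\partial_t\beta(v_j)+\mathcal A(Dv_j)\cdot D\eta\bigr)
 \ge-\iint e_j\eta .
 \label{eq:local-approx}
\end{equation}
By approximation, this holds for all bounded \(\eta\ge0\) with compact
support in \(Q_0\) and \(D\eta\in L^p\).

Testing with \((2k-v_j)\zeta^p\) and using Young's inequality bounds
\(Dv_j\) in \(L^p_\loc(Q_0)\). After shrinking
\(Q_0=D_0\times(t_1,t_2)\), we have \(Dv_j\rightharpoonup Du\) in
\(L^p(Q_0)\). To obtain strong convergence, we use the mollification of
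Landes \cite{Landes},
\[
 U(x,t)=\frac1\sigma\int_{t_1}^te^{(\tau-t)/\sigma}u(x,\tau)\dd\tau,
 \qquad\sigma U_t=u-U .
\]
Fix \(0\le\zeta\in C_c^\infty(Q_0)\), and let
\(\theta=\sigma+\max_{\supp\zeta}|U-u|\). As \(\sigma\to0\), we have
\(\theta\to0\) and \(DU\to Du\) in \(L^p(Q_0)\). For large \(j\), the
function \(\eta=(\theta+U-v_j)\zeta\) is nonnegative. With
\(B_j=\theta\beta(v_j)+\int_U^{v_j}(U-\ell)\dd\beta(\ell)\), we compute
\[
 \iint\eta\,\partial_t\beta(v_j)
 =-\iint B_j\zeta_t-\iint\zeta\,(\beta(v_j)-\beta(U))U_t .
\]
Since \((\beta(u)-\beta(U))U_t\ge0\), the upper limit of this expression
as \(j\to\infty\) is at most \(C\theta\). By \eqref{eq:local-approx},
\[
 \limsup_{j\to\infty}\iint\zeta\,\mathcal A(Dv_j)\cdot(Dv_j-DU)\le C\theta .
\]
Letting \(\sigma\to0\) and using the weak convergence, we find
\[
 \iint\zeta\,(\mathcal A(Dv_j)-\mathcal A(Du))\cdot(Dv_j-Du)\to0 .
\]
Hence \(Dv_j\to Du\) in \(L^p_\loc(Q_0)\). For smooth \(\eta\), we may now
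integrate by parts in time and pass to the limit in
\eqref{eq:local-approx}.
\end{proof}

\section{Continuity, exterior data, and tests at zeros}
\label{sec:scope}

\subsection{Continuity}

Let \(q=p>2\), let \(\Omega\) be bounded, and fix \(t_0\in I\). The
function
\[
 u(x,t)=\one_\Omega(x)\one_{\{t<t_0\}}
\]
is bounded, lower semicontinuous, and zero outside \(\Omega\). It
satisfies (V) at every point of \(Q\). Indeed, each point of \(\Omega\) is
a global maximum of \(u(\cdot,t)\), so the spatial terms are nonnegative.
A lower test has \(\phi_t\ge0\) when \(t<t_0\), and the coefficient
\(\beta'(u)\) vanishes when \(t\ge t_0\). On the other hand,
\(\partial_t\beta(u)=-\delta_{t_0}\) in \(Q\), while \(\Lp u\) is locally
bounded. So \(u\) is not a weak supersolution. For \(p>2\), a
semicontinuous version of Theorem~\ref{thm:main} would therefore need a
different definition. We make no claim about semicontinuous functions
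when \(p\le2\).

\subsection{Exterior data}

The time continuity of the tail cannot be omitted either. Altering the
exterior values at one instant does not affect the weak inequality, but
it can destroy the viscosity inequality \cite[Section~7.2]{XZ}.

\subsection{Tests at zeros}

Condition (Z) is needed in Theorem~\ref{thm:general}. As in
\cite[Section~7.3]{XZ}, take a time-independent \(u\ge0\) that vanishes
near \(\overline\Omega\) but is not zero almost everywhere. It has no
nonzero contact points in \(Q\), and \(\Lp u<0\) there.

That (Z) is also sufficient is a nonlocal phenomenon. The function
\(u=2(x_1)_+-(x_1)_-\) solves the local Trudinger equation on
\(\{u\ne0\}\) and changes sign near each of its zeros. When \(p<2\), no
\(C^{2,1}\) function touches \(\beta(u)\) from either side at a zero.
Nevertheless, \(-\Delta_pu\) is a nonzero negative measure on
\(\{x_1=0\}\). Thus the local analogue of Theorem~\ref{thm:general} fails
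for reduced supersolutions. For \(1<p<2\), so does the local analogue of
Theorem~\ref{thm:main} with the tests of Definition~\ref{def:viscosity}.

\end{document}
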